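# A short proof of the linear stability lower bounds for Dominating Set and Independent Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Sadhukhan and Spieksma proved that maintaining a near-optimal dominating set or independent set under vertex arrivals can force Ω(n) changes in a single step. Their graphs are bipartite, of maximum degree 4 for Dominating Set and 3 for Independent Set. We prove both bounds by one short argument that uses no outside results. It gives explicit constants and maximum degree 3 for both problems, which answers a question of theirs.

## 1. Known and new results

In the *vertex-arrival model*, vertices arrive one at a time, each with its edges to earlier vertices. Let $G_t$ be the graph after $t$ arrivals. An algorithm must hold a feasible solution for every $G_t$. Its *stability* is the largest number of vertices that enter or leave the solution at one arrival. Its approximation ratio is measured against the optimum of the current graph, and its running time is unrestricted. We write $\gamma$ for the minimum size of a dominating set and $\alpha$ for the maximum size of an independent set.

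**Best previous result.** The main result of de Berg, Sadhukhan and Spieksma [1] is the following pair of lower bounds.

> There is a constant $\varepsilon^*>0$ such that every $(1+\varepsilon^*)$-approximation algorithm for Dominating Set has stability $\Omega(n)$, even on bipartite graphs of maximum degree 4. The same holds for Independent Set on bipartite graphs of maximum degree 3.

Thus neither problem has a *stable approximation scheme*, meaning a $(1+\varepsilon)$-approximation for every $\varepsilon>0$ with stability depending only on $\varepsilon$. They ask whether Dominating Set has such a scheme on graphs of maximum degree 3.

Their proof starts from the quoted fact that random cubic bipartite graphs expand all small sets by a factor close to 2. An argument due to Alon then unbalances the two sides while preserving this expansion. A five-layer construction and two counting lemmas handle Dominating Set, and a separate calculation handles Independent Set. With their unoptimized parameters, $\varepsilon^*<3^{-400}$. I know of no other proof of these bounds. A related expander construction is used for a geometric problem in [2].

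**This paper** proves the following stronger statement.

**Theorem 1.** *Let $\varepsilon^*=1/308$ and let $k\ge1$ be an integer.*

*(a) There is a sequence of $1202k$ arrivals, forming a bipartite graph of maximum degree 3, with the following property. If, for every $t$, the set $S_t$ dominates $G_t$ and $|S_t|\le(1+\varepsilon^*)\gamma(G_t)$, then $|S_t\triangle S_{t-1}|>k$ for some $t$.*

*(b) There is a sequence of $608k$ arrivals, forming a bipartite graph of maximum degree 3, with the following property. If, for every $t$, the set $I_t$ is independent in $G_t$ and $\alpha(G_t)\le(1+\varepsilon^*)|I_t|$, then $|I_t\triangle I_{t-1}|>k$ for some $t$.*

Appending isolated vertices gives stability greater than $\lfloor n/1202\rfloor$ on inputs of every length $n\ge1202$. The sequences are fixed, so the bound holds even if the algorithm knows the input in advance. Part (a) answers the degree-3 question negatively. Degree 3 is best possible, because the schemes in [1, Section 2] apply to graphs of maximum degree 2.

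**What is simpler.** We need neither cubic expanders, nor a sharp expansion factor, nor the unbalancing step. We need only that 49 permutations can connect every two sets of one fixed linear size, which follows from the crudest union bound. Cycles keep the degree at 3, and the same counting then serves both problems.

**Credit for ideas.** Obtaining expansion by a union bound goes back to Pinsker [3]. Cycle gadgets and the use of expanders to enforce consistency are standard in hardness reductions; see Papadimitriou and Yannakakis [4]. Göös and Suomela [5] encode red/blue cuts of an expander as bipartite vertex covers, much as in Section 4, to prove a distributed lower bound.

## 2. A union bound

Let $U=\{1,\dots,6k\}$.

**Lemma 2.** *There are permutations $\pi_1,\dots,\pi_{49}$ of $U$ such that, for all $A,B\subseteq U$ of size $k$, some $\pi_i(A)$ meets $B$.*

*Proof.* Choose the permutations independently and uniformly at random. For fixed $A$, $B$ and $i$, the set $\pi_i(A)$ misses $B$ with probability $\prod_{j=0}^{k-1}\frac{5k-j}{6k-j}\le(5/6)^k$. There are at most $2^{12k}$ pairs $(A,B)$. Since $(5/6)^4<1/2$, the probability that some pair fails is at most $2^{12k}(5/6)^{49k}<1$. ∎

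## 3. Dominating Set: proof of Theorem 1(a)

We build $6k$ blocks, each with a distinguished state called red. Some blocks must be red at the start, and none can be red at the end. Because redness spreads along the permutations, the number of red blocks cannot decrease gradually.

**The graph.** For each $u\in U$, *block* $u$ consists of:

- a cycle $r_u^0\,m_u^0\,b_u^0\;r_u^1\,m_u^1\,b_u^1\cdots r_u^{49}\,m_u^{49}\,b_u^{49}$, with superscripts read modulo 50;
- for $1\le i\le49$, a vertex $x_u^i$ adjacent to $b_u^i$ and to $r^i_{\pi_i(u)}$;
- a *late leaf* attached to $b_u^0$;
- if $u\le2k$, an *early leaf* attached to $r_u^0$.

```
... --- r(u,i) --- m(u,i) --- b(u,i) --- r(u,i+1) --- ...
                                |
                              x(u,i) --- r(π_i(u), i)
```

There are $200\cdot6k+2k=1202k$ vertices. Since each $\pi_i$ is a permutation, all degrees are at most 3. The graph is bipartite: give $r_u^i,b_u^i$ the parity of $i$, give $m_u^i,x_u^i$ the other parity, and make all leaves odd.

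All vertices except the late leaves arrive first, in any order, ending at time $t_0$. Then the late leaves arrive. From now on we consider only times $t\ge t_0$.

**Most blocks are tight.** The $300k$ $r$-vertices dominate $G_{t_0}$. The $300k$ $b$-vertices together with the $2k$ early leaves dominate every $G_t$. As $302k\,\varepsilon^*\le k$, we get

$$|S_{t_0}|\le301k\qquad\text{and}\qquad|S_t|\le303k.\tag{1}$$

To dominate $m_u^i$, the set $S_t$ must meet the triple $\{r_u^i,m_u^i,b_u^i\}$. So $S_t$ has at least 50 vertices in each block. Call a block *tight* at time $t$ if this number is exactly 50, and *loose* otherwise. In a tight block, $S_t$ contains one vertex of each triple and nothing else. By (1), at most $k$ blocks are loose at time $t_0$, and at most $3k$ at any time.

**Red blocks.** Call block $u$ *red* at time $t$ if its intersection with $S_t$ is exactly $\{r_u^0,\dots,r_u^{49}\}$. We claim:

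$$\text{if block $u$ is tight and some } r_u^i\in S_t,\text{ then block $u$ is red.}\tag{2}$$

Indeed, tightness excludes from $S_t$ the vertices $m_u^i$ and $b_u^i$, as well as the neighbour of $b_u^i$ off the cycle. So $b_u^i$ must be dominated by $r_u^{i+1}$. Repeating this around the cycle proves (2).

Let $\rho(t)$ be the number of red blocks at time $t$.

1. **At time $t_0$, $\rho\ge k$.** At least $k$ of the $2k$ blocks with an early leaf are tight. In each of them the early leaf must be dominated by $r_u^0$, so the block is red by (2).

2. **At the end, $\rho=0$.** The late leaf of a red block would be undominated.

3. **If $\rho(t)\ge k$, then $\rho(t)>2k$.** If block $u$ is red, then $x_u^i$ must be dominated by $r^i_{\pi_i(u)}$. By (2), block $\pi_i(u)$ is then red or loose. So no $\pi_i$ maps a red block to a tight non-red block. As there are at least $k$ red blocks, Lemma 2 shows that there are fewer than $k$ tight non-red blocks. At most $3k$ blocks are loose, so $\rho(t)>6k-k-3k=2k$.

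By facts 1 and 2, there is a first time $t>t_0$ with $\rho(t)<k$, and $\rho(t-1)\ge k$. By fact 3, $\rho(t-1)>2k$. So more than $k$ blocks stop being red at this arrival, and each contains a vertex of $S_t\triangle S_{t-1}$. ∎

## 4. Independent Set: proof of Theorem 1(b)

In the graph above, replace each vertex $m_u^i$ and each vertex $x_u^i$ by an edge joining its two neighbours, keeping one copy of any repeated edge. The new graph has $608k$ vertices and maximum degree 3. It is bipartite, since every edge not at a leaf joins an $r$-vertex to a $b$-vertex. Again the late leaves arrive last, after time $t_0$.

For $t\ge t_0$, the $300k$ disjoint edges $r_u^ib_u^i$ show that $\alpha(G_t)\le308k$. Hence $\alpha(G_t)-|I_t|\le k$. Equivalently, $S_t=V(G_t)\setminus I_t$ is a vertex cover whose size is within $k$ of the minimum. The $r$-vertices cover $G_{t_0}$, and the $b$-vertices with the early leaves cover every $G_t$. So (1) holds again.

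Define tight, loose and red blocks as before, with the pairs $\{r_u^i,b_u^i\}$ in place of the triples. The argument of Section 3 applies, with each use of domination replaced by an edge that must be covered:

- claim (2) uses the edge $b_u^ir_u^{i+1}$;
- facts 1 and 2 use the edges at the early and late leaves, respectively;
- fact 3 uses the edge $b_u^ir^i_{\pi_i(u)}$.

So $\rho(t-1)\ge2k+1$ and $\rho(t)\le k-1$ for some $t$, which gives $|S_t\triangle S_{t-1}|\ge k+2$. Apart from the arriving vertex, every vertex of $S_t\triangle S_{t-1}$ lies in $I_t\triangle I_{t-1}$. Hence $|I_t\triangle I_{t-1}|>k$. ∎

## Appendix. The second question of [1]

This appendix is independent of Theorem 1. Suppose that every vertex has at most $d\ge1$ neighbours when it arrives. For Dominating Set, [1] obtains ratio $(d+1)^2$ with stability 1 and ratio $9d/2$ with stability 3. It asks whether ratio $O(d)$ is possible with stability 1. An online version of the voting idea of Morgan, Solomon and Wein [6] shows that it is, and implies both earlier bounds.

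**Proposition 3.** *There is a $4d$-approximation algorithm for Dominating Set with stability 1.*

*Proof.* Maintain a solution $P\cup Q$, initially empty. Each vertex has a credit, initially 0. When $v$ arrives, apply the first rule that fits.

1. If $v$ has a neighbour in $P\cup Q$, do nothing.
2. If $v$ has a neighbour with credit at least 1, add one such neighbour to $Q$.
3. Add $v$ to $P$, and split one new unit of credit equally among its current neighbours, if it has any.

The solution is always dominating, and it changes by at most one vertex per arrival. The total credit is at most $|P|$, so $|Q|\le|P|$.

Any vertex $w$ has at most $d$ earlier neighbours. It also has at most $d$ later neighbours in $P$, because each of them finds the credit of $w$ below 1 and raises it by at least $1/d$. Moreover, $P$ is independent by rule 1. So every vertex dominates at most $2d$ vertices of $P$. Therefore $|P|\le2d\,\gamma(G_t)$, and $|P\cup Q|\le4d\,\gamma(G_t)$. ∎

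## References

[1] M. de Berg, A. Sadhukhan, F. Spieksma. Stable approximation algorithms for Dominating Set and Independent Set. arXiv:2412.13358, 2024. Preliminary version in APPROX/RANDOM 2023.

[2] M. de Berg, A. Sadhukhan. On stable approximation algorithms for geometric coverage problems. arXiv:2412.13357, 2024.

[3] M. S. Pinsker. On the complexity of a concentrator. 7th International Teletraffic Congress, 1973.

[4] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43 (1991), 425–440.

[5] M. Göös, J. Suomela. No sublogarithmic-time approximation scheme for bipartite vertex cover. arXiv:1205.4605, 2012.

[6] A. Morgan, S. Solomon, N. Wein. Algorithms for the minimum dominating set problem in bounded arboricity graphs: simpler, faster, and combinatorial. arXiv:2102.10077, 2021.
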